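# Dimensions of sums of typical self-affine sets and measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_1,\dots,K_N$ be self-affine sets whose generating maps have prescribed invertible linear parts of norm less than $1/2$, and let $L_1,\dots,L_N$ be linear maps into $\mathbb R^d$. We prove that for Lebesgue almost all translation vectors, the Hausdorff and box-counting dimensions of $L_1K_1+\cdots+L_NK_N$ are equal. We identify their value by a variational principle, and also in terms of $N$ subadditive pressures. Nothing further is assumed about the matrices. For the corresponding convolutions of ergodic measures, the local dimension exists almost everywhere and is the value of a linear program. This extends Falconer's theorem to sumsets. It also gives exact dimensions in the tensor product setting where Morris and Sert discovered unexpectedly small sumsets.

## 1. Introduction

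The aim of this paper is to compute the dimension of an arithmetic sum of typical self-affine sets, and that of a convolution of invariant measures on them.

We write $\dim_{\rm H}$, $\overline{\dim}_{\rm B}$ and $\dim_{\rm B}$ for the Hausdorff, upper box-counting and box-counting dimensions. The lower and upper local dimensions of a measure $\nu$ at $z$ are the lower and upper limits of $\log\nu(B(z,r))/\log r$ as $r\to0$. When they agree we write $\dim_{\rm loc}(\nu,z)$. The measure is *exact dimensional* if this number exists and is constant almost everywhere.

Fix invertible $d\times d$ matrices $\mathbf T=(T_1,\dots,T_m)$ of norm less than $1/2$. Falconer [10] and Solomyak [22] proved that for almost all $a_1,\dots,a_m$, the attractor of $\{T_ix+a_i\}$ has Hausdorff and box-counting dimension $\min\{d,\dim_{\rm AFF}(\mathbf T)\}$, where $\dim_{\rm AFF}$ is the affinity dimension. Jordan, Pollicott and Simon [16] proved the version for ergodic measures. Feng and Xie [12], and independently Morris and Sert [19], extended these results to the image of the attractor under any fixed projection.

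For sums, the guiding principle goes back to Furstenberg: $\dim(E+F)$ should equal $\min\{d,\dim E+\dim F\}$ unless $E$ and $F$ are arithmetically related. Morris and Sert [19, §1.3] showed that this principle fails for self-affine sets. They found open families of tuples of tensor products for which the sum of two attractors has smaller dimension for almost all translations, with no resonance present. They left a general theory of such sums for future research. This raises the problem that we solve here:

> For arbitrary linear parts, what is the dimension of a sum of typical self-affine sets? Does its box-counting dimension exist and equal its Hausdorff dimension?

The projection theorems do not answer this. Although $K_1+K_2$ is a linear image of the self-affine set $K_1\times K_2$, the translations of the product system lie in a proper subspace, and the projected affinity dimension can be the wrong number. On the line, take two maps of ratio $1/5$ and two of ratio $1/25$. The projected affinity dimension of the product is $2\log2/\log5$, while the sum has dimension at most $\frac32\log2/\log5$.

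We now fix notation for the whole paper. For $1\le j\le N$, let $\mathbf T_j=(T_{j,1},\dots,T_{j,m_j})$, with $m_j\ge2$, be invertible $d_j\times d_j$ real matrices of norm less than $1/2$. Let $L_j\colon\mathbb R^{d_j}\to\mathbb R^d$ be linear, and put $\mathbf L=(L_1,\dots,L_N)$.

Let $\Sigma_j=\{1,\dots,m_j\}^{\mathbb N}$, with shift $\sigma$. For a word $I=i_1\cdots i_n$, write $[I]$ for its cylinder and $T_{j,I}=T_{j,i_1}\cdots T_{j,i_n}$. Write $x|n$ for the first $n$ letters of $x$.

Let $\mathbf a=(a_{j,i})$ collect all the translation vectors. Let $\pi_j^{\mathbf a}$ and $K_j^{\mathbf a}$ be the coding map and the attractor of $\{T_{j,i}x+a_{j,i}\}_i$. For $\mathbf x=(x_1,\dots,x_N)\in\prod_j\Sigma_j$, set
$$\Pi^{\mathbf a}\mathbf x=\sum_jL_j\pi_j^{\mathbf a}x_j,\qquad X^{\mathbf a}=L_1K_1^{\mathbf a}+\cdots+L_NK_N^{\mathbf a}.$$

Let $\mu_j$ be an ergodic measure on $\Sigma_j$ with entropy $h_j$, and put $\mu=\mu_1\times\cdots\times\mu_N$. For $\mu_j$-a.e. $x_j$ there is an invertible matrix $Q$ such that
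$$T_{j,x_j|n}=Q\,{\rm diag}(e^{-n\chi_{j,1}},\dots,e^{-n\chi_{j,d_j}})\,Q_n,\qquad\log\|Q_n^{\pm1}\|=o(n);\tag{1.1}$$
see Lemma 3.1. The numbers $\chi_{j,i}>\log2$ are the negatives of the Lyapunov exponents. We call the columns $v_{j,1},\dots,v_{j,d_j}$ of $Q$ a *Lyapunov basis* at $x_j$.

A set $H$ of pairs $(j,i)$ is *independent* if the vectors $L_jv_{j,i}$, $(j,i)\in H$, are linearly independent. Let $\mathcal I(\mathbf L,\mathbf x)$ be the convex hull of the indicator vectors of the independent sets, the empty set included. With $|\theta|=\sum\theta_{j,i}$, define
$$S(\mu,\mathbf L,\mathbf x)=\max\Big\{|\theta|\colon\theta\in\mathcal I(\mathbf L,\mathbf x),\ \sum_i\theta_{j,i}\chi_{j,i}\le h_j\text{ for all }j\Big\}.\tag{1.2}$$
This does not depend on the choice of bases, by Proposition 3.2.

One may think of the $j$-th summand as placing dimension $\theta_{j,i}$ in the direction $L_jv_{j,i}$, at an entropy cost of $\chi_{j,i}$ per unit. By Edmonds's theorem [9], the condition $\theta\in\mathcal I(\mathbf L,\mathbf x)$ says that $\theta\ge0$ and that no subspace receives more than its dimension.

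For words $\mathbf B=(B_1,\dots,B_N)$, put $\mathbf L_{\mathbf B}=(L_jT_{j,B_j})_{j=1}^N$. Define
$$\Delta=\Delta(\mathbf L)=\sup_{\mu_1,\dots,\mu_N}\ \sup_{\mathbf B}\ \operatorname*{ess\,sup}_{\mathbf x}\,S(\mu,\mathbf L_{\mathbf B},\mathbf x).\tag{1.3}$$

Our first result concerns sets.

**Theorem 1.1.**

(i) For every $\mathbf a$, $\overline{\dim}_{\rm B}X^{\mathbf a}\le\Delta$. For Lebesgue a.e. $\mathbf a$,
$$\dim_{\rm H}X^{\mathbf a}=\dim_{\rm B}X^{\mathbf a}=\Delta.$$

(ii) The suprema in (1.3) are attained, and
$$\Delta=\max\{\kappa(p)\colon P_j(p)\ge0\text{ for all }j\}.$$
Here $p$ ranges over a finite-dimensional simplex, $\kappa$ is linear, and $P_j$ is a subadditive pressure on $\Sigma_j$; these are defined in Section 4. If some $p$ has $\kappa(p)=d$ and $P_j(p)>0$ for all $j$, then $X^{\mathbf a}$ has positive Lebesgue measure for a.e. $\mathbf a$.

(iii) As $\mathbf L$ varies, $\Delta(\mathbf L)$ takes finitely many values, and each set $\{\mathbf L\colon\Delta(\mathbf L)\le s\}$ is real algebraic. The largest value is $\min\{d,s_1+\cdots+s_N\}$, where $s_j=\min\{d_j,\dim_{\rm AFF}(\mathbf T_j)\}$.

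Our second result concerns $\nu^{\mathbf a}=\Pi^{\mathbf a}_*\mu$, the convolution of the measures $(L_j\pi_j^{\mathbf a})_*\mu_j$.

**Theorem 1.2.** Let $\mu_1,\dots,\mu_N$ be ergodic.

(i) For every $\mathbf a$ and $\mu$-a.e. $\mathbf x$, the upper local dimension of $\nu^{\mathbf a}$ at $\Pi^{\mathbf a}\mathbf x$ is at most $S(\mu,\mathbf L,\mathbf x)$.

(ii) For a.e. $\mathbf a$ and $\mu$-a.e. $\mathbf x$, $\dim_{\rm loc}(\nu^{\mathbf a},\Pi^{\mathbf a}\mathbf x)=S(\mu,\mathbf L,\mathbf x)$.

(iii) Let $Z$ be the set of $\mathbf x$ for which some $\theta\in\mathcal I(\mathbf L,\mathbf x)$ with $|\theta|=d$ satisfies all $N$ inequalities in (1.2) strictly. Then $\Pi^{\mathbf a}_*(\mu|_Z)$ is absolutely continuous for a.e. $\mathbf a$.

(iv) If every $\mu_j$ is Bernoulli, then $S(\mu,\mathbf L,\cdot)$ is constant almost everywhere. Hence $\nu^{\mathbf a}$ is exact dimensional for a.e. $\mathbf a$.

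Section 7 makes $\Delta$ explicit for tensor products and for diagonal matrices. For instance, if $T_{j,a}={\rm diag}(t_{j,a,1},\dots,t_{j,a,d})$, then almost every sum $K_1^{\mathbf a}+\cdots+K_N^{\mathbf a}$ has dimension
$$\max\Big\{|\theta|\colon\theta\ge0,\ \sum_j\theta_{j,i}\le1\text{ for all }i,\ \sum_a\prod_i|t_{j,a,i}|^{\theta_{j,i}}\ge1\text{ for all }j\Big\}.$$
Part (iv) of Theorem 1.2 fails for general ergodic measures, even when every $L_j$ is the identity; see Example 8.2.

For $N=1$, the dimension formulas above are due to Feng and Xie [12] and to Morris and Sert [19], and the algebraic stratification is due to [19]. For $N\ge2$ we know of no earlier general formula.

Other work treats specific sets rather than typical ones. Peres and Shmerkin [20] and Hochman and Shmerkin [15] established Furstenberg's principle on the line. Pyörälä [21] obtained a version for planar self-affine measures under irreducibility and separation hypotheses. See [1] and [3] for recent results on convolutions and on projections. The words "almost every" cannot be removed from Theorem 1.1, since the box-counting dimension of a self-affine set need not exist [6].

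Our starting point is the method of Feng and Xie, which has two steps. First, they read off the growth of a projected matrix product from the pivot positions of the subspace relative to an Oseledets basis. Second, they maximize over prefixes to obtain a submultiplicative potential. They show that after one suitable prefix, the growth rate of this potential is realized on a set of positive equilibrium measure. In a sum, the $N$ word lengths vary independently and no single pivot vector governs the growth. The family of all independent sets takes its place (Proposition 3.2), and the second step becomes Proposition 4.3.

Two new difficulties arise. The first is that the size of a sum of $N$ ellipsoids must be bounded by products of potentials, one for each summand, with no loss along typical sequences. We achieve this using the algebras spanned by the Zariski identity components of the groups generated by the tuples. The passage to identity components follows Bochi and Morris [5].

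The second difficulty is the covering argument. Falconer stops a word when a prescribed singular value reaches the scale $r$. Here $N$ words must be stopped together, and the right place to stop each depends on all the others. We find the stopping times with Brouwer's fixed point theorem (Proposition 4.4), as in the existence proof for variational inequalities of Hartman and Stampacchia [14].

Section 2 contains preliminaries. Section 3 describes the shape of a sum of typical ellipsoids, and Section 4 constructs the pressures. Theorems 1.2 and 1.1 are proved in Sections 5 and 6. Sections 7–9 contain special cases, examples and remarks.

## 2. Preliminaries

The letter $C$ denotes positive constants that may change from line to line. They do not depend on words or scales.

### 2.1. Sums of ellipsoids

Let $A$ be a matrix with $d$ rows and singular values $\alpha_1(A)\ge\cdots\ge\alpha_d(A)\ge0$. For $r>0$ put
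$$\Phi_r(A)=\prod_{i=1}^d\max\{1,\alpha_i(A)/r\}=\max_{0\le k\le d}r^{-k}\|A^{\wedge k}\|.$$
Up to constants depending on the size of $A$, the norm $\|A^{\wedge k}\|$ is the largest norm of an exterior product of $k$ columns of $A$.

For words $\mathbf I=(I_1,\dots,I_N)$, let $[\mathbf I]=\prod_j[I_j]$ and $|\mathbf I|=\sum_j|I_j|$, and form the block row
$$A(\mathbf I)=\big(L_1T_{1,I_1}\ \cdots\ L_NT_{N,I_N}\big).$$
We write $\mathbf x|\mathbf n=(x_1|n_1,\dots,x_N|n_N)$ and $|\mathbf n|=\sum_jn_j$.

**Lemma 2.1.** For each $\mathbf a$, the set $\Pi^{\mathbf a}[\mathbf I]$ can be covered by at most $C\Phi_r(A(\mathbf I))$ sets of diameter at most $r$.

*Proof.* It lies in a translate of the ellipsoid $A(\mathbf I)B(0,C)$, whose semi-axes are $C\alpha_i(A(\mathbf I))$. ∎

### 2.2. Transversality

Let $|x\wedge y|$ be the length of the common initial segment of $x$ and $y$. The next lemma adapts the estimate of [10, 22, 16].

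**Lemma 2.2.** Let $\Omega$ be a cube of parameters $\mathbf a$. Let $R\in\mathbb N$, $r=e^{-R}$ and $n_j=\min\{|x_j\wedge y_j|,2R\}$. Then
$${\rm Leb}\{\mathbf a\in\Omega\colon|\Pi^{\mathbf a}\mathbf x-\Pi^{\mathbf a}\mathbf y|\le r\}\le C/\Phi_r(A(\mathbf x|\mathbf n)),$$
where $C$ does not depend on $\mathbf x$, $\mathbf y$ or $R$. If $x_j\ne y_j$ for all $j$, the same holds with $n_j=|x_j\wedge y_j|$.

*Proof.* Give $\mathbf a$ the uniform distribution on $\Omega$. Consider one system, drop the index $j$, and let $\beta<1/2$ bound the norms of its matrices. If $x$ and $y$ have distinct first letters $i$ and $i'$, then
$$\pi^{\mathbf a}x-\pi^{\mathbf a}y=a_i-a_{i'}+\sum_lE_la_l,\qquad\sum_l\|E_l\|\le\frac{2\beta}{1-\beta}.$$
So one of $E_i,E_{i'}$ has norm at most $\beta/(1-\beta)<1$. Integrating first in the corresponding translation vector, we see that $\pi^{\mathbf a}x-\pi^{\mathbf a}y$ has a uniformly bounded density. It is also uniformly bounded.

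If $n_j=|x_j\wedge y_j|$, put $w_j=\pi_j^{\mathbf a}\sigma^{n_j}x_j-\pi_j^{\mathbf a}\sigma^{n_j}y_j$. Otherwise put $w_j=a_{j,1}$; in this case $\|T_{j,x_j|n_j}\|\le2^{-2R}\le r$. The $w_j$ are independent, so $w=(w_j)$ is bounded and has bounded density. The event in the lemma implies $|A(\mathbf x|\mathbf n)w|\le Cr$. By the singular value decomposition, this has probability at most $C\prod_i\min\{1,r/\alpha_i(A(\mathbf x|\mathbf n))\}$. ∎

### 2.3. Subadditive pressure

Let $\Psi$ be a positive function on words with $\Psi(IJ)\le\Psi(I)\Psi(J)$. Its pressure is
$$P(\Psi)=\lim_{n\to\infty}\frac1n\log\sum_{|I|=n}\Psi(I).$$
For an ergodic measure with entropy $h$, Kingman's theorem shows that $\frac1n\log\Psi(x|n)$ converges almost everywhere to a constant. By the subadditive variational principle [7], this constant is at most $P(\Psi)-h$. Since entropy is upper semicontinuous on a full shift, equality holds for some ergodic measure, called an *equilibrium measure*.

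### 2.4. Two algebraic facts

The Zariski closure $G$ of a subsemigroup of ${\rm GL}_n(\mathbb R)$ is a group. Its Zariski identity component $G^0$ is an irreducible normal subgroup of finite index, and the semigroup meets every coset of $G^0$ in a Zariski dense subset. See [4, Chapter 6].

Let $V$ be a finite-dimensional real vector space and $\mathcal A\subset{\rm End}(V)$ a unital algebra. By Wedderburn's principal theorem [8, §72], $\mathcal A=\mathcal S\oplus\mathcal R$. Here $\mathcal R$ is an ideal with $\mathcal R^{\dim V}=0$, and $\mathcal S=\bigoplus_c\mathcal S_c$ is a unital subalgebra that is a direct sum of simple algebras. Let $e_c$ be the unit of $\mathcal S_c$, so that $\sum_ce_c=1$. The projection $\rho_c\colon\mathcal A\to\mathcal S_c$ is an algebra homomorphism. Put $V_c={\rm span}(\mathcal Ae_cV)$.

**Lemma 2.3.** Let $U\subset V$ be an $\mathcal A$-invariant subspace that does not contain $V_c$. Then $\|\rho_c(a)\|\le C\|a_{V/U}\|$ for all $a\in\mathcal A$, where $a_{V/U}$ is the operator induced on $V/U$.

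*Proof.* The ideal $\mathcal J=\{a\colon a_{V/U}=0\}$ does not contain $e_c$. Its image $\rho_c(\mathcal J)$ is an ideal of $\mathcal S_c$, so it is $0$ or $\mathcal S_c$. In the second case $\mathcal J$ contains an element $e_c+z$ with $z\in e_c\mathcal Re_c$. This element is invertible in $e_c\mathcal Ae_c$, which forces $e_c\in\mathcal J$, a contradiction. So the linear map $\rho_c$ factors through $a\mapsto a_{V/U}$, and the bound follows. ∎

## 3. Oseledets's theorem and the shape of a sum of ellipsoids

**Lemma 3.1.** Let $f$ preserve a probability measure, and let $M$ be a measurable function taking finitely many values in ${\rm GL}_\ell(\mathbb R)$. Put $M_n(\omega)=M(\omega)M(f\omega)\cdots M(f^{n-1}\omega)$. For a.e. $\omega$ there are an invertible $Q$ and a diagonal $\Lambda={\rm diag}(\chi_1,\dots,\chi_\ell)$, both measurable in $\omega$, such that
$$M_n=Qe^{-n\Lambda}Q_n,\qquad\log\|Q_n^{\pm1}\|=o(n).$$
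If the measure is ergodic, $\Lambda$ can be taken constant.

*Proof.* Apply Oseledets's theorem [2, Chapter 3] to the transposes $M_n^*$. It gives a measurable basis $u_1,\dots,u_\ell$ with
$$\tfrac1n\log|M_n^*u_i|\to-\chi_i,\qquad\tfrac1n\log|\det M_n|\to-\sum_i\chi_i.$$
Let $U$ have columns $u_i$. Put $Q=(U^*)^{-1}$ and $Q_n=e^{n\Lambda}U^*M_n$. The rows of $Q_n$ have norm $e^{o(n)}$, and $|\det Q_n|=e^{o(n)}$. Cramer's rule then bounds $Q_n^{-1}$. ∎

This gives (1.1). Call $\mathbf x$ *regular* if each $x_j$ has a Lyapunov basis and satisfies $\log\mu_j[x_j|n]=-nh_j+o(n)$. By the Shannon–McMillan–Breiman theorem, $\mu$-a.e. point is regular. The following is the analogue of [12, Proposition 3.3] for several words.

**Proposition 3.2.** Let $\mathbf x$ be regular, and choose any Lyapunov bases.

(i) If there is no independent set of size $k$, then $A(\mathbf x|\mathbf n)^{\wedge k}=0$. Otherwise
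$$\log\|A(\mathbf x|\mathbf n)^{\wedge k}\|=-\min_H\sum_{(j,i)\in H}n_j\chi_{j,i}+o(|\mathbf n|),$$
where $H$ ranges over the independent sets of size $k$.

(ii) For $\boldsymbol\tau\in[0,\infty)^N$ put
$$\Gamma_{\mathbf x}(\boldsymbol\tau)=\sum_j\tau_jh_j+\max_{H\text{ independent}}\sum_{(j,i)\in H}(1-\tau_j\chi_{j,i}).$$
Then
$$\lim_{R\to\infty}\frac1R\min_{\mathbf n\in\{0,\dots,2R\}^N}\log\frac{\Phi_{e^{-R}}(A(\mathbf x|\mathbf n))}{\mu[\mathbf x|\mathbf n]}=\min_{\boldsymbol\tau\ge0}\Gamma_{\mathbf x}(\boldsymbol\tau)=S(\mu,\mathbf L,\mathbf x).$$

*Proof.* By (1.1), $A(\mathbf x|\mathbf n)=A_0D$. Here $A_0$ has columns $e^{-n_j\chi_{j,i}}L_jv_{j,i}$, and $D$ is block diagonal with $\log\|D^{\pm1}\|=o(|\mathbf n|)$. The exterior product of the columns of $A_0$ indexed by $H$ vanishes unless $H$ is independent. In that case its norm is a positive constant times $\exp(-\sum_Hn_j\chi_{j,i})$. This proves (i).

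By (i), the logarithm in (ii) equals $R\,\Gamma_{\mathbf x}(\mathbf n/R)+o(R)$, uniformly in $\mathbf n$. When $\tau_j\ge2$ we have $1-\tau_j\chi_{j,i}<0$ for all $i$, so a maximizing $H$ contains no pair $(j,i)$. Hence $\Gamma_{\mathbf x}$ is non-decreasing in $\tau_j$ on $[2,\infty)$, and its minimum is attained in $[0,2]^N$. This gives the first equality.

Finally,
$$\Gamma_{\mathbf x}(\boldsymbol\tau)=\max_{\theta\in\mathcal I(\mathbf L,\mathbf x)}\Big(|\theta|+\sum_j\tau_j\Big(h_j-\sum_i\theta_{j,i}\chi_{j,i}\Big)\Big).$$
So the second equality is linear programming duality for (1.2). ∎

## 4. A family of subadditive pressures

We begin with one system and drop the index $j$, except in $d_j$. Let $G$ be the Zariski closure of $\{T_I\}$ and let $F=G/G^0$. For each $\gamma\in F$ choose a word $W_\gamma$ with $T_{W_\gamma}\in\gamma$, taking the empty word for the identity coset $\mathbf 1$. Write $\gamma I$ for the coset $\gamma T_I$. Put
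$$M(\gamma,I)=T_{W_\gamma}T_IT_{W_{\gamma I}}^{-1}\in G^0.$$
Then $M(\gamma,IJ)=M(\gamma,I)M(\gamma I,J)$.

For $0\le k\le d_j$, apply §2.4 to $V^k=(\mathbb R^{d_j})^{\wedge k}$ and the algebra $\mathcal A^k$ spanned by $\{g^{\wedge k}\colon g\in G^0\}$. Let $\mathcal C^k$ index its simple factors, and write $\rho_c(\gamma,I)=\rho_c(M(\gamma,I)^{\wedge k})$. This is an invertible element of $\mathcal S_c$.

For a non-empty set $E\subset\mathcal C^k$ and a non-empty word $I$, define
$$\psi_E(\gamma,I)=\max\prod_{u=1}^\ell\big\|\rho_{c_u}(\gamma J_1\cdots J_{u-1},J_u)\big\|.$$
The maximum is over all $\ell\le2^{d_j}$, all factorizations $I=J_1\cdots J_\ell$ into non-empty words, and all $c_1,\dots,c_\ell\in E$. On the empty word, $\psi_E=1$.

**Lemma 4.1.**

(i) $\psi_E(\gamma,IJ)\le\psi_E(\gamma,I)\psi_E(\gamma I,J)$.

(ii) Appending a letter to $I$ changes $\log\psi_E(\gamma,I)$ by at most $C$. Also $\psi_E(\gamma,I)\le C2^{-k|I|}$, and $\psi_E\equiv1$ if $k=0$.

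(iii) $M(\gamma,I)^{\wedge k}$ is a sum of at most $C(1+|I|)^C$ operators $Y$ with the following property. There is a non-empty $E\subset\mathcal C^k$, depending on $Y$, such that $\|Y\|\le C\psi_E(\gamma,I)$ and $Y(V^k)\subset V_c$ for every $c\in E$.

*Proof.* (i) Given a factorization of $IJ$, cut the factor that straddles $I$ and $J$, if there is one. This yields allowed factorizations of $I$ and of $J$, and the operator norm is submultiplicative.

(ii) The upper bound on the change follows from (i). For the lower bound, append the letter to the last factor. There are only finitely many elements $\rho_c(\gamma,i)$ with $i$ a letter, and each is invertible in $\mathcal S_c$. The decay follows from $\|\rho_c(\gamma,J)\|\le C\|M(\gamma,J)\|^k\le C2^{-k|J|}$, because there are boundedly many factors. If $k=0$, then $\mathcal A^0=\mathbb R$ and $\rho_c(\gamma,I)=1$.

(iii) Write $M(\gamma,I)^{\wedge k}$ as a product of $|I|$ one-letter operators. Split each into its $\mathcal S$-part and its $\mathcal R$-part, and expand. A non-zero term has fewer than $\dim V^k\le2^{d_j}$ factors from $\mathcal R$.

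These factors cut $I$ into at most $2^{d_j}$ stretches, some possibly empty. On each stretch the product of the $\mathcal S$-parts is $\sum_c\rho_c(\cdot)$. Expanding again, we get polynomially many terms
$$Y=\rho_{c_0}(\cdot)\,z_1\,\rho_{c_1}(\cdot)\cdots z_\ell\,\rho_{c_\ell}(\cdot),\qquad z_u\in\mathcal R,\quad\|z_u\|\le C.$$
Take $E=\{c_0,\dots,c_\ell\}$. Join the letter that produced $z_u$ to the stretch following it. This changes each norm by a bounded factor, so $\|Y\|\le C\psi_E(\gamma,I)$. For each $c\in E$ we have $Y=ae_ca'$ with $a,a'\in\mathcal A^k$, so $Y(V^k)\subset V_c$. ∎

Now restore the index $j$. A *box* is a list $b=(k_1,E_1;\dots;k_N,E_N)$ with $\emptyset\ne E_j\subset\mathcal C_j^{k_j}$. Put $|b|=\sum_jk_j$ and $\psi_{b,j}=\psi_{E_j}$. The box is *admissible* if for every $(c_1,\dots,c_N)\in\prod_jE_j$ there are $\xi_j\in V_{c_j}$ with
$$L_1^{\wedge k_1}\xi_1\wedge\cdots\wedge L_N^{\wedge k_N}\xi_N\ne0.\tag{4.1}$$
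Let $\mathcal B$ be the finite set of admissible boxes. Each has $|b|\le d$, and the box with all $k_j=0$ belongs to $\mathcal B$.

**Lemma 4.2.** For all $\mathbf I$ and $r>0$,
$$\Phi_r(A(\mathbf I))\le C(1+|\mathbf I|)^C\max_{b\in\mathcal B}\ r^{-|b|}\prod_j\psi_{b,j}(\mathbf 1,I_j).$$

*Proof.* We have $T_{j,I_j}=M_j(\mathbf 1,I_j)T_{j,W}$, where $W$ is one of finitely many words. So an exterior product of $k$ columns of $A(\mathbf I)$ has the form
$$\bigwedge_jL_j^{\wedge k_j}M_j(\mathbf 1,I_j)^{\wedge k_j}\xi_j,\qquad\sum_jk_j=k,\quad|\xi_j|\le C.$$
Expand each factor by Lemma 4.1(iii). Suppose a term $\bigwedge_jL_j^{\wedge k_j}Y_j\xi_j$ is non-zero. Since $Y_j\xi_j\in V_c$ for every $c\in E_j$, the box $b$ attached to this term is admissible. The norm of the term is at most $C\prod_j\psi_{b,j}(\mathbf 1,I_j)$. ∎

For a probability vector $p=(p_b)_{b\in\mathcal B}$, define
$$\kappa(p)=\sum_bp_b|b|,\qquad\Psi_{j,p}(I)=\max_{\gamma\in F_j}\prod_b\psi_{b,j}(\gamma,I)^{p_b},\qquad P_j(p)=P(\Psi_{j,p}).$$
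By Lemma 4.1(i), $\Psi_{j,p}$ is submultiplicative. By Lemma 4.1(ii), $|\log\psi_{b,j}(\gamma,I)|\le C|I|$. Therefore
$$|\log\Psi_{j,p}(I)-\log\Psi_{j,p'}(I)|\le C|I|\,\|p-p'\|_1,\qquad|P_j(p)-P_j(p')|\le C\|p-p'\|_1,\tag{4.2}$$
and, since $m_j\ge2$,
$$P_j(p)\ge\log2-C\sum_{b\colon k_j>0}p_b.\tag{4.3}$$
So the set of $p$ with all $P_j(p)\ge0$ is compact and non-empty. Put
$$\Delta^*=\max\{\kappa(p)\colon P_j(p)\ge0\text{ for all }j\}.$$

The next proposition shows that the potentials lose nothing along typical sequences.

**Proposition 4.3.** Fix $p$, and let $\mu_j$ be an equilibrium measure for $\Psi_{j,p}$. There are words $\mathbf B$ such that, for all $\mathbf x$ in a set of positive $\mu$-measure, some $\theta\in\mathcal I(\mathbf L_{\mathbf B},\mathbf x)$ satisfies
$$|\theta|=\kappa(p),\qquad h_j-\sum_i\theta_{j,i}\chi_{j,i}\ge P_j(p)\quad(1\le j\le N).$$
In particular, $\Delta^*\le\Delta$.

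*Proof.* There are only countably many $\mathbf B$, so it suffices to find one for a.e. $\mathbf x$.

*Step 1. Choice of cosets and simple factors.* Fix $j$ and drop it from the notation. The map $(\gamma,x)\mapsto(\gamma(x|1),\sigma x)$ preserves the product of the uniform measure on $F$ and the equilibrium measure. Apply Lemma 3.1 to $\rho_c$ acting on $e_cV^k$. For a.e. $x$ and all $\gamma$ and $c$, the limit
$$\lambda_c(\gamma,x)=\lim_{n\to\infty}\frac1n\log\|\rho_c(\gamma,x|n)\|$$
exists.

In the notation of that lemma, $M_l^{-1}M_{l'}=Q_l^{-1}e^{-(l'-l)\Lambda}Q_{l'}$. Thus, uniformly for $l<l'\le n$, the product over the letters $l+1,\dots,l'$ has norm at most $\exp((l'-l)\lambda_c(\gamma,x)+o(n))$. Since $\psi_E$ involves boundedly many such factors,
$$\limsup_{n\to\infty}\frac1n\log\psi_E(\gamma,x|n)\le\max_{c\in E}\lambda_c(\gamma,x).$$

Restore the index $j$. For a.e. $x_j$ we have $\frac1n\log\Psi_{j,p}(x_j|n)\to P_j(p)-h_j$. Hence there are $\gamma_j\in F_j$ and, for each $b\in\mathcal B$, an element $c_j(b)$ of the $j$-th set of $b$, such that
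$$P_j(p)-h_j\le\sum_bp_b\,\lambda_{c_j(b)}(\gamma_j,x_j).\tag{4.4}$$

*Step 2. The dominant directions generate $V_c$.* Drop $j$ again, fix $c\in\mathcal C^k$, and write $\lambda=\lambda_c(\gamma,x)$. For a $k$-element set $H\subset\{1,\dots,d_j\}$ put
$$w_H=\bigwedge_{i\in H}T_{W_\gamma}v_i,\qquad\chi_H=\sum_{i\in H}\chi_i.$$
Let $U$ be the span of the vectors $g^{\wedge k}w_H$ with $g\in G^0$ and $\chi_H\le-\lambda$. It is $\mathcal A^k$-invariant. We claim that $V_c\subset U$.

By (1.1), $M(\gamma,x|n)^{\wedge k}$ maps each unit vector to a sum $\sum_Ht_Hw_H$ with $|t_H|\le e^{-n\chi_H+o(n)}$. Modulo $U$, only the terms with $\chi_H>-\lambda$ survive. So for some $\delta>0$ and all large $n$, the induced operator on $V^k/U$ has norm at most $e^{n(\lambda-\delta)}$. If $V_c\not\subset U$, Lemma 2.3 would give $\lambda\le\lambda-\delta$. This proves the claim.

*Step 3. Choice of prefixes.* Let $b\in\mathcal B$. Apply (4.1) to $(c_1(b),\dots,c_N(b))$, and expand each $\xi_j$ by Step 2. We obtain sets $H_j(b)$ of size $k_j$ such that
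$$\sum_{i\in H_j(b)}\chi_{j,i}\le-\lambda_{c_j(b)}(\gamma_j,x_j),\tag{4.5}$$
and such that the polynomial map
$$(g_1,\dots,g_N)\longmapsto\bigwedge_j\bigwedge_{i\in H_j(b)}L_j\,g_j\,T_{j,W_{\gamma_j}}v_{j,i}$$
does not vanish identically on $\prod_jG_j^0$.

This variety is irreducible, and the points $(T_{j,B_j'})_j$ lying in it are Zariski dense. So at one such point all of these finitely many maps are non-zero. Put $B_j=B_j'W_{\gamma_j}$. Then each set $H(b)=\{(j,i)\colon i\in H_j(b)\}$ is independent for $\mathbf L_{\mathbf B}$.

Let $\theta=\sum_bp_b1_{H(b)}$. Then $\theta\in\mathcal I(\mathbf L_{\mathbf B},\mathbf x)$ and $|\theta|=\kappa(p)$. The required inequalities follow from (4.4) and (4.5). ∎

We now choose the stopping times. Put $q=2(d+1)$.

**Proposition 4.4.** For all large $R\in\mathbb N$ and every $\mathbf x$, there are $\mathbf n\in\{0,\dots,qR\}^N$ and a probability vector $p$ such that $n_jP_j(p)=0$ for all $j$, and
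$$\Phi_{e^{-R}}(A(\mathbf x|\mathbf n))\le R^Ce^{\Delta^*R}\prod_j\Psi_{j,p}(x_j|n_j).$$
Neither $C$ nor the threshold for $R$ depends on $\mathbf x$.

*Proof.* Let $u_{b,j}(n)=\log\psi_{b,j}(\mathbf 1,x_j|n)$, extended to real $n\ge0$ by linear interpolation. For $\mathbf t\in[0,qR]^N$ put
$$U_b(\mathbf t)=|b|R+\sum_ju_{b,j}(t_j),\qquad p_b(\mathbf t)=\frac{e^{U_b(\mathbf t)}}{\sum_{b'}e^{U_{b'}(\mathbf t)}}.$$
The sum $\sum_bp_b(\mathbf t)U_b(\mathbf t)$ equals $\log\sum_be^{U_b(\mathbf t)}$ minus the entropy of $p(\mathbf t)$. Hence
$$\max_bU_b(\mathbf t)\le\sum_bp_b(\mathbf t)U_b(\mathbf t)+\log\#\mathcal B.\tag{4.6}$$

Consider the map of $[0,qR]^N$ to itself that replaces each $t_j$ by the point of $[0,qR]$ nearest to $t_j-P_j(p(\mathbf t))$. It is continuous by (4.2). By Brouwer's theorem it has a fixed point $\mathbf t$. Write $p=p(\mathbf t)$. Then $P_j(p)>0$ forces $t_j=0$, and $P_j(p)<0$ forces $t_j=qR$.

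Suppose that $t_j=qR$. By Lemma 4.1(ii), every box with $k_j>0$ has
$$U_b(\mathbf t)\le dR-qR\log2+C\le-R+C.$$
The box with $|b|=0$ has $U_b=0$. So the boxes with $k_j>0$ have total weight at most $Ce^{-R}$. By (4.3), $P_j(p)>0$ for large $R$, which contradicts $t_j=qR$.

Thus $P_j(p)\ge0$ and $t_jP_j(p)=0$ for every $j$. In particular $\kappa(p)\le\Delta^*$.

Let $n_j=\lfloor t_j\rfloor$, so that $n_jP_j(p)=0$. By Lemma 4.1(ii), $|U_b(\mathbf n)-U_b(\mathbf t)|\le C$. Lemma 4.2 and (4.6) now give
$$\log\Phi_{e^{-R}}(A(\mathbf x|\mathbf n))\le C\log R+\sum_bp_bU_b(\mathbf n)\le C\log R+\kappa(p)R+\sum_j\log\Psi_{j,p}(x_j|n_j).\qquad∎$$

## 5. Proof of Theorem 1.2

Write $S(\mathbf x)=S(\mu,\mathbf L,\mathbf x)$ and $r=e^{-R}$ with $R\in\mathbb N$. It suffices to compute local dimensions along these radii.

*Proof of (i).* We follow Jordan's argument, as presented in [11] and [12]. Fix $\mathbf n\in\{0,\dots,2R\}^N$. Call $\mathbf x$ *bad* if
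$$\nu^{\mathbf a}(B(\Pi^{\mathbf a}\mathbf x,r))<R^{-N-2}\,\frac{\mu[\mathbf x|\mathbf n]}{\Phi_r(A(\mathbf x|\mathbf n))}.$$
For a cylinder $[\mathbf I]$ with lengths $\mathbf n$, cover $\Pi^{\mathbf a}[\mathbf I]$ as in Lemma 2.1. A covering set that contains the image of a bad point of $[\mathbf I]$ has $\nu^{\mathbf a}$-measure less than $R^{-N-2}\mu[\mathbf I]/\Phi_r(A(\mathbf I))$. So the bad points of $[\mathbf I]$ have measure at most $CR^{-N-2}\mu[\mathbf I]$.

Summing over $\mathbf I$ and $\mathbf n$ gives at most $CR^{-2}$. By the Borel–Cantelli lemma, for a.e. $\mathbf x$ and all large $R$, the point $\mathbf x$ is bad for no $\mathbf n$. Proposition 3.2(ii) then gives $\nu^{\mathbf a}(B(\Pi^{\mathbf a}\mathbf x,r))\ge e^{-R(S(\mathbf x)+o(1))}$. ∎

*Proof of (ii).* Fix a regular $\mathbf x$ and a cube $\Omega$. Sort the points $\mathbf y$ according to the vector $\mathbf n$ of Lemma 2.2. That lemma and Proposition 3.2(ii) give
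$$\int_\Omega\nu^{\mathbf a}(B(\Pi^{\mathbf a}\mathbf x,r))\,d\mathbf a\le C\sum_{\mathbf n\in\{0,\dots,2R\}^N}\frac{\mu[\mathbf x|\mathbf n]}{\Phi_r(A(\mathbf x|\mathbf n))}\le e^{-R(S(\mathbf x)-o(1))}.$$
So for each $\epsilon>0$ and a.e. $\mathbf a\in\Omega$,
$$\sum_Re^{R(S(\mathbf x)-\epsilon)}\,\nu^{\mathbf a}(B(\Pi^{\mathbf a}\mathbf x,e^{-R}))<\infty.$$
Hence the lower local dimension is at least $S(\mathbf x)$ for a.e. $\mathbf a$. Fubini's theorem and (i) complete the proof. ∎

*Proof of (iii).* We may assume $\mu(Z)>0$. Then every $h_j>0$, so no $\mu_j$ has atoms. Let $\mathbf x\in Z$ be regular, and take $\theta$ as in the definition of $Z$.

Since $|\theta|=d$, the vector $\theta$ is an average of indicators of independent sets of size $d$. By Proposition 3.2(i), there is $\delta>0$ such that
$$\frac{\mu[\mathbf x|\mathbf n]}{\|A(\mathbf x|\mathbf n)^{\wedge d}\|}\le\exp\Big(-\sum_jn_j\Big(h_j-\sum_i\theta_{j,i}\chi_{j,i}\Big)+o(|\mathbf n|)\Big)\le Ce^{-\delta|\mathbf n|}.$$
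Use the last assertion of Lemma 2.2, the bound $\Phi_r(A)\ge r^{-d}\|A^{\wedge d}\|$, and Fatou's lemma. They give
$$\int_\Omega\liminf_{R\to\infty}\,r^{-d}\nu^{\mathbf a}(B(\Pi^{\mathbf a}\mathbf x,r))\,d\mathbf a\le C\sum_{\mathbf n}e^{-\delta|\mathbf n|}<\infty.$$
By Fubini's theorem, for a.e. $\mathbf a$ the measure $\Pi^{\mathbf a}_*(\mu|_Z)\le\nu^{\mathbf a}$ has finite lower $d$-dimensional density almost everywhere with respect to itself. It is therefore absolutely continuous [18, Theorem 2.12]. ∎

*Proof of (iv).* Fix $x_2,\dots,x_N$ and their bases. Given $k$ and a set $H'$ of pairs $(j,i)$ with $j\ge2$, consider the linear map
$$Y\xi=L_1^{\wedge k}\xi\wedge\bigwedge_{(j,i)\in H'}L_jv_{j,i}.$$
If $Y=0$, no $k$ pairs $(1,i)$ complete $H'$ to an independent set. Otherwise, by (1.1), the least value of $\sum\chi_{1,i}$ over such completions is
$$-\lim_{n\to\infty}\frac1n\log\|YT_{1,x_1|n}^{\wedge k}\|.$$

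Furstenberg and Kifer [13, Theorem 3.9] proved that under an i.i.d. product of invertible matrices from a finite set, each fixed non-zero vector has an almost surely constant growth rate. Apply this to the rows of $Y$ and the transposed products. It shows that the limit above is the same for $\mu_1$-a.e. $x_1$.

These numbers determine $\Gamma_{\mathbf x}$, and hence $S(\mathbf x)$. So $S$ is essentially independent of $x_1$. The same holds for each coordinate, and therefore $S$ is constant almost everywhere. ∎

## 6. Proof of Theorem 1.1

*Proof of (i).* We first show that $\overline{\dim}_{\rm B}X^{\mathbf a}\le\Delta^*$ for every $\mathbf a$. Let $\epsilon>0$, and fix a finite $\epsilon$-dense set $\mathcal P$ of probability vectors on $\mathcal B$.

Given a large $R$ and a point $\mathbf x$, take $\mathbf n$ and $p$ from Proposition 4.4. Choose $p'\in\mathcal P$ with $\|p-p'\|_1\le\epsilon$. By (4.2) and $n_jP_j(p)=0$,
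$$\Phi_{e^{-R}}(A(\mathbf x|\mathbf n))\le R^Ce^{(\Delta^*+C\epsilon)R}\prod_j\Psi_{j,p'}(x_j|n_j)\,e^{-n_jP_j(p')}.\tag{6.1}$$
The cylinders $[\mathbf x|\mathbf n]$ chosen in this way cover $\prod_j\Sigma_j$.

By the definition of pressure, there is $C_\epsilon$ such that for all $j$, $n$ and $p'\in\mathcal P$,
$$\sum_{|I|=n}\Psi_{j,p'}(I)\,e^{-nP_j(p')}\le C_\epsilon e^{\epsilon n}.$$
Sum the right-hand side of (6.1) over all $p'\in\mathcal P$ and all tuples of words of lengths at most $qR$. By Lemma 2.1, $X^{\mathbf a}$ is covered by at most $C_\epsilon'R^Ce^{(\Delta^*+C\epsilon)R}$ sets of diameter at most $e^{-R}$. Letting $R\to\infty$ and then $\epsilon\to0$ proves the bound.

Next fix $\mu$ and $\mathbf B$. The set $X^{\mathbf a}$ contains a translate of $\sum_jL_jT_{j,B_j}K_j^{\mathbf a}$. Theorem 1.2(ii), applied to $\mathbf L_{\mathbf B}$, therefore gives
$$\dim_{\rm H}X^{\mathbf a}\ge\operatorname*{ess\,sup}_{\mathbf x}S(\mu,\mathbf L_{\mathbf B},\mathbf x)\qquad\text{for a.e. }\mathbf a.$$
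Take a sequence of pairs $(\mu,\mathbf B)$ approaching the supremum in (1.3). Together with Proposition 4.3, this shows that for a.e. $\mathbf a$,
$$\Delta\le\dim_{\rm H}X^{\mathbf a}\le\overline{\dim}_{\rm B}X^{\mathbf a}\le\Delta^*\le\Delta.$$
So $\Delta=\Delta^*$, and (i) follows. ∎

*Proof of (ii).* We have just shown that $\Delta=\Delta^*$. Proposition 4.3, applied to a maximizing $p$, provides $\mu$ and $\mathbf B$ attaining the suprema.

If $\kappa(p)=d$ and all $P_j(p)>0$, the same proposition shows that the set $Z$ for $\mathbf L_{\mathbf B}$ has positive measure. By Theorem 1.2(iii), $X^{\mathbf a}$ then carries a non-zero absolutely continuous measure for a.e. $\mathbf a$. ∎

*Proof of (iii).* The functions $\psi_E$ do not involve $\mathbf L$. So $\Delta(\mathbf L)=\Delta^*$ depends only on the family $\mathcal B(\mathbf L)$ of admissible boxes, and it is non-decreasing in that family. Only finitely many families occur.

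By (4.1), the set of $\mathbf L$ for which a given box is not admissible is algebraic. Hence $\{\mathbf L\colon\mathcal B(\mathbf L)\subset\mathcal B'\}$ is algebraic for each family $\mathcal B'$. The set $\{\Delta\le s\}$ is the union of these sets over the families $\mathcal B'$ that occur with value at most $s$.

The polytope $\mathcal I(\mathbf L,\mathbf x)$ always lies in $\mathcal I_0=\{\theta\colon0\le\theta_{j,i}\le1,\ |\theta|\le d\}$. For fixed $\mathbf x$ and Lebesgue a.e. $\mathbf L$, every set of at most $d$ pairs is independent, and the polytope equals $\mathcal I_0$.

By Käenmäki's theorem [17], $s_j$ is the maximum of $\sum_i\theta_{j,i}$ over ergodic $\mu_j$ and $\theta_{j,i}\in[0,1]$ with $\sum_i\theta_{j,i}\chi_{j,i}\le h_j$. So $\Delta\le\min\{d,\sum_js_j\}$ for every $\mathbf L$. Choosing maximizing measures and applying Fubini's theorem gives equality for a.e. $\mathbf L$. ∎

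## 7. The value of $\Delta$ in two special cases

**Proposition 7.1.** Suppose that $T_{j,a}={\rm diag}(t_{j,a,1},\dots,t_{j,a,d_j})$. Let $\mathcal I$ be the convex hull of the indicators of the linearly independent sets of columns of $(L_1\ \cdots\ L_N)$. Then
$$\Delta=\max\Big\{|\theta|\colon\theta\in\mathcal I,\ \sum_a\prod_i|t_{j,a,i}|^{\theta_{j,i}}\ge1\text{ for all }j\Big\}.$$

*Proof.* By Birkhoff's theorem, the standard basis is a Lyapunov basis, with $\chi_{j,i}=-\sum_a\mu_j[a]\log|t_{j,a,i}|$. Prefixes only rescale its vectors, so $\mathcal I(\mathbf L_{\mathbf B},\mathbf x)=\mathcal I$. For fixed $\theta$, the maximum of $h_j-\sum_i\theta_{j,i}\chi_{j,i}$ over ergodic measures is $\log\sum_a\prod_i|t_{j,a,i}|^{\theta_{j,i}}$. ∎

We turn to the setting of Morris and Sert. Let $N=2$ and $d=\ell\ell'$, and let $L_1,L_2$ be the identity. Suppose that $T_{j,a}=g_{j,a}\otimes g'_{j,a}$ with $g_{j,a}\in{\rm GL}_\ell(\mathbb R)$ and $g'_{j,a}\in{\rm GL}_{\ell'}(\mathbb R)$.

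Let $\mathcal D$ be the set of $\ell\times\ell'$ arrays with entries in $[0,1]$ that are non-increasing along rows and columns. For $\theta\in\mathcal D$ put
$$\widetilde P_j(\theta)=\lim_{n\to\infty}\frac1n\log\sum_{|I|=n}\prod_{u,v}\big(\alpha_u(g_{j,I})\,\alpha_v(g'_{j,I})\big)^{\theta_{uv}}.$$

**Proposition 7.2.** Suppose that the Zariski closure of the semigroup generated by the pairs $(g_{1,a},g'_{1,a})$ contains ${\rm SL}_\ell(\mathbb R)\times{\rm SL}_{\ell'}(\mathbb R)$. Then $\Delta$ is the maximum of $|\theta|+|\eta|$ over $\theta,\eta\in\mathcal D$ satisfying
$$\widetilde P_1(\theta)\ge0,\qquad\widetilde P_2(\eta)\ge0,\qquad\theta_{uv}+\eta_{\ell+1-u,\,\ell'+1-v}\le1\ \text{ for all }u,v.$$

*Proof.* The row sums and column sums of $\theta\in\mathcal D$ are non-increasing. So the summand defining $\widetilde P_j(\theta)$ is a product of non-negative powers of norms of exterior powers, and it is submultiplicative. By §2.3, $\widetilde P_j(\theta)\ge0$ if and only if some ergodic measure on $\Sigma_j$ satisfies
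$$\sum_{u,v}\theta_{uv}(\chi_u+\chi'_v)\le h_j.\tag{7.1}$$
Here $\chi_1\le\cdots\le\chi_\ell$ and $\chi'_1\le\cdots\le\chi'_{\ell'}$ come from Lemma 3.1 applied to $g_j$ and $g_j'$.

The tensor product of Lyapunov bases for $g_j$ and $g_j'$ is a Lyapunov basis for $\mathbf T_j$. With the exponents in this order, (1.1) is preserved when $Q$ is multiplied on the right by an invertible upper triangular matrix.

Given prefixes, the Bruhat decomposition therefore lets us choose the bases so that, after the prefixes are applied, the two bases of $\mathbb R^\ell$ differ by a permutation $w$. Likewise the two bases of $\mathbb R^{\ell'}$ differ by a permutation $w'$. The polytope then consists of the non-negative pairs with
$$\theta_{uv}+\eta_{w(u),w'(v)}\le1\quad\text{for all }u,v.\tag{7.2}$$

Both permutations reverse the order when $(g_{1,B_1},g'_{1,B_1})$ lies in a certain Zariski open set, which meets ${\rm SL}_\ell\times{\rm SL}_{\ell'}$. By hypothesis this happens for some $B_1$, and one $B_1$ serves on a set of $\mathbf x$ of positive measure. So $\Delta$ is at least the stated maximum.

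Conversely, let $\theta,\eta$ satisfy (7.1) and (7.2). Form $\theta^*\in\mathcal D$ by sorting every row of $\theta$ in decreasing order and then every column, and define $\eta^*$ in the same way. Sorting preserves $|\theta|$ and does not increase the left side of (7.1).

Sorting also preserves entrywise inequalities, and its result is unaffected by permuting rows or columns. Moreover $(1-\eta)^*_{uv}=1-\eta^*_{\ell+1-u,\ell'+1-v}$. So (7.2) shows that $\theta^*,\eta^*$ satisfy the constraints of the proposition. ∎

For $\ell'=1$ the maximum is $\min\{d,s_1+s_2\}$, as Furstenberg's principle predicts. For $\ell=\ell'=2$, the first summand cannot fill the first row of the array while the second fills the first column, although four dimensions are available.

## 8. Examples

**Example 8.1.** Let $\mathbf T_1$ consist of two copies of ${\rm diag}(1/3,1/4)$, and $\mathbf T_2$ of two copies of ${\rm diag}(1/3,1/9)$. Let $L_1,L_2$ be the identity. Each attractor typically has dimension $s=\log2/\log3$.

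In Proposition 7.1, put $\xi=\theta_{1,1}+\theta_{2,1}\le1$ and $\zeta=\theta_{1,2}+\theta_{2,2}$. Adding the logarithms of the two pressure constraints gives $\xi\log3+\zeta\log4\le\log4$. Hence $|\theta|\le2-\log3/\log4$. Equality holds for $\theta_1=(1-s,\,1-\log3/\log4)$ and $\theta_2=(s,0)$.

So the sum typically has dimension $2-\log3/\log4\approx1.208$, which is less than $2s\approx1.262$. The first summand uses a fraction of each direction, an allocation that does not occur in Falconer's singular value function.

**Example 8.2.** Let $N=3$, and let each $L_j$ be the identity of $\mathbb R^2$. For every $j$, use the antidiagonal matrices and the ergodic Markov measure of [12, Example 8.1]. The entropy is $h=\frac12\log2$, and the coordinate axes give a Lyapunov basis with exponents $\chi_1=\log(5/2)$ and $\chi_2=\log5$. The exponent $\chi_1$ belongs to each of the two axes with probability $1/2$.

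We have $2h<\chi_1<3h$. With probability $1/4$, all three summands have exponent $\chi_1$ on the same axis, and (1.2) gives $S=1+(3h-\chi_1)/\chi_2$. Otherwise $S=3h/\chi_1$, which is larger. By Theorem 1.2(ii), the convolution is not exact dimensional for a.e. $\mathbf a$.

## 9. Final remarks

The translations of different summands must be chosen independently. For two maps of ratio $1/5$ on the line, $K+K$ has dimension at most $\log3/\log5$, whereas $\Delta=\log4/\log5$. Theorem 1.1 gives only an upper bound for sums with a repeated summand.

Suppose that the summands can be split into two groups, each satisfying the positivity condition of Theorem 1.1(ii). Then $X^{\mathbf a}$ has non-empty interior for a.e. $\mathbf a$, by Steinhaus's theorem. Our method does not decide whether that condition for the whole sum already suffices.

## References

1. A. Algom, F. Rodriguez Hertz and Z. Wang, *Absolutely continuous convolutions and projections of fractal measures*, arXiv:2609.36035.
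2. L. Arnold, *Random Dynamical Systems*, Springer, 1998.
3. B. Bárány, A. Käenmäki and I. Kolossváry, *Projections of self-affine sets onto lines*, arXiv:2607.14740.
4. Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups*, Springer, 2016.
5. J. Bochi and I. D. Morris, *Equilibrium states of generalised singular value potentials and applications to affine iterated function systems*, Geom. Funct. Anal. 28 (2018).
6. *Self-affine sets with distinct lower and upper box dimensions*, preprint, arXiv:2612.11237.
7. Y.-L. Cao, D.-J. Feng and W. Huang, *The thermodynamic formalism for sub-additive potentials*, Discrete Contin. Dyn. Syst. 20 (2008).
8. C. W. Curtis and I. Reiner, *Representation Theory of Finite Groups and Associative Algebras*, Interscience, 1962.
9. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.
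10. K. J. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988).
11. D.-J. Feng, C.-H. Lo and C.-Y. Ma, *Dimensions of projected sets and measures on typical self-affine sets*, Adv. Math. 431 (2023).
12. D.-J. Feng and Y.-H. Xie, *Dimensions of orthogonal projections of typical self-affine sets and measures*, arXiv preprint, 2025.
13. H. Furstenberg and Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983).
14. P. Hartman and G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Math. 115 (1966).
15. M. Hochman and P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012).
16. T. Jordan, M. Pollicott and K. Simon, *Hausdorff dimension for randomly perturbed self affine attractors*, Comm. Math. Phys. 270 (2007).
17. A. Käenmäki, *On natural invariant measures on generalised iterated function systems*, Ann. Acad. Sci. Fenn. Math. 29 (2004).
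18. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
19. I. D. Morris and C. Sert, *Projections of self-affine fractals*, arXiv:2502.04001.
20. Y. Peres and P. Shmerkin, *Resonance between Cantor sets*, Ergodic Theory Dynam. Systems 29 (2009).
21. A. Pyörälä, *Resonance between planar self-affine measures*, Adv. Math. 451 (2024).
22. B. Solomyak, *Measure and dimension for some fractal families*, Math. Proc. Cambridge Philos. Soc. 124 (1998).
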